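# The exact constant in the Schur property for measures and Lipschitz-free spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hille, Szarek, Worm and Ziemlańska proved that a sequence of signed measures which is bounded in total variation, and converges against every bounded Lipschitz function, converges in the dual Lipschitz norm. We replace this implication by an inequality and determine its best constant on every complete metric space. The constant is an explicit metric invariant between 1 and 3. We also allow the total variation to blow up on any purely 1-unrectifiable set, and show that no other closed sets can be allowed. As a consequence, we characterize metrically, for every $c$, the Lipschitz-free spaces with the $c$-Schur property. In particular, every Lipschitz-free space with the Schur property is 3-Schur. This answers Questions 1.2 and 1.3 of Cúth and Kalenda.

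## 1. Introduction

Let $(S,d)$ be a complete metric space with at least two points. Scalars are real. Measures are finite signed Radon measures; for separable $S$ this includes all finite signed Borel measures. Write $\langle\mu,f\rangle=\int f\,d\mu$, and let $|f|_L$ be the Lipschitz constant of $f$. We consider three norms
$$\|\mu\|_N=\sup\{\langle\mu,f\rangle:N(f)\le1\},$$
each with its associated metric $d_N(x,y)=\|\delta_x-\delta_y\|_N$.

| Norm | $N(f)$ | $d_N$ |
|---|---|---|
| Kantorovich–Rubinstein (KR) | $\lvert f\rvert_L$ | $d$ |
| Fortet–Mourier (FM) | $\max(\lVert f\rVert_\infty,\lvert f\rvert_L)$ | $\min(d,2)$ |
| Dudley (BL) | $\lVert f\rVert_\infty+\lvert f\rvert_L$ | $2d/(2+d)$ |

In the KR case, measures are assumed to have total mass zero and finite first moment. The *Lipschitz-free space* $\mathcal F(S)$ is the KR-completion of the finitely supported measures of mass zero. Its dual is the space of Lipschitz functions vanishing at a base point.

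A Banach space is *$c$-Schur*, where $c\geq 1$, if every bounded sequence satisfies
$$\limsup_{k,l\to\infty}\|v_k-v_l\|\le c\sup_{\|v^*\|\le1}\limsup_{k,l\to\infty}|v^*(v_k-v_l)|.$$
A metric space is *purely 1-unrectifiable* if it contains no bi-Lipschitz copy of a compact subset of $\mathbb R$ of positive measure. This property is local. By inner regularity of Lebesgue measure, it survives the addition of countably many points.

### Previously known results

1. Suppose $\sup_n\|\mu_n\|_{TV}<\infty$ and $\langle\mu_n,f\rangle$ converges for every bounded Lipschitz $f$. Then $(\mu_n)$ converges in the BL norm to a measure [HSWZ, Theorem 3.1]. See also the earlier work of Pachl [Pa] and Davydov–Rotar [DR].
2. The space $\mathcal F(S)$ has the Schur property if and only if $S$ is purely 1-unrectifiable. This is due to Aliaga, Gartland, Petitjean and Procházka [AGPP, Theorem C]. Kalton [Kt] had proved the Schur property for uniformly discrete spaces and for snowflakes $(S,d^\alpha)$, $0<\alpha<1$.
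3. If $S$ is purely 1-unrectifiable, then $\mathcal F(S)$ is 1-Schur provided that $S$ is proper ([Pe] with [AGPP]) or 0-hyperbolic [CK, Theorem 1.4].
4. Cúth and Kalenda proved in 2026 that $\mathcal F(S)$ is 3-Schur when $S$ is uniformly discrete [CK, Theorem 1.1]. An example of Kalenda [Ka] shows that 3 cannot be lowered for this class.

Cúth and Kalenda ask whether $\mathcal F(S)$ is 3-Schur for every complete purely 1-unrectifiable $S$ [CK, Question 1.2]. They single out complete discrete spaces and snowflakes of Banach spaces such as $\ell_1,\ell_2,c_0$ as open cases [CK, Question 1.3].

### New results

Define the **ladder constant** $\kappa(M,d)$ of a metric space as the least $c\ge1$ such that
$$\inf_k d(x_k,y_k)\le c\,\sup_{k<l}d(x_k,y_l)\qquad\text{for all sequences }(x_k),(y_k)\text{ in }M.$$
We always have $\kappa\le3$, because
$$d(x_2,y_2)\le d(x_2,y_3)+d(y_3,x_1)+d(x_1,y_2).$$

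The **blow-up set** of a sequence of measures is the closed set
$$\Sigma(\mu_n)=\{z\in S:\ \sup_n|\mu_n|(U)=\infty\text{ for every open }U\ni z\}.$$
It is empty if the sequence is bounded, or just locally bounded, in total variation.

**Theorem A.** *Let $N$ be KR, FM or BL. If $\Sigma(\mu_n)$ is purely 1-unrectifiable, then*
$$\limsup_n\|\mu_n\|_N\le\kappa(S,d_N)\sup_{N(f)\le1}\limsup_n|\langle\mu_n,f\rangle| \tag{1}$$
*and*
$$\limsup_{k,l\to\infty}\|\mu_k-\mu_l\|_N\le\kappa(S,d_N)\sup_{N(f)\le1}\limsup_{k,l\to\infty}|\langle\mu_k-\mu_l,f\rangle|. \tag{2}$$
*Both the constant and the hypothesis are sharp:*

*(a) For every $S$ and $N$, the constant in (1) and (2) is the best possible, even for sequences of the form $\delta_{x_n}-\delta_{y_n}$.*

*(b) Every closed set that is not purely 1-unrectifiable supports a sequence with $\inf_n\|\mu_n\|_N>0$ and $\langle\mu_n,f\rangle\to0$ for all Lipschitz $f$.*

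In particular, a sequence with purely 1-unrectifiable blow-up set that converges against all bounded Lipschitz functions is norm Cauchy. The norm convergence in result 1 is the case of (2) in which the total variations are bounded and the right side is zero. If some subsequence is bounded in total variation, result 1 identifies the limit as a measure.

**Theorem B.** *Let $c\ge1$. The space $\mathcal F(S)$ is $c$-Schur if and only if $S$ is purely 1-unrectifiable and $\kappa(S,d)\le c$. In particular, $\mathcal F(S)$ is 3-Schur whenever $S$ is purely 1-unrectifiable.*

Section 6 computes $\kappa$ in examples. These computations recover result 3 and give the exact constants for the snowflakes named in [CK].

The proof glues almost norming functions $f_n$ of the measures $\mu_n$ into one test function. The idea of sorting incompatible pairs of points into finitely many types and deleting sets of small mass comes from [CK], as does the three-step inequality above. The main new steps are Lemma 2, which produces the exact constant, and a treatment of arbitrarily small scales that does not increase this constant.

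## 2. Gluing Lipschitz functions

In this section $(M,d)$ is complete, $o\in M$ is a base point, $|x|=d(x,o)$ and $\kappa=\kappa(M,d)$. We fix finitely supported positive measures $m_n$ with $\sup_nm_n(M)<\infty$. Subsequences are relabelled without comment.

The first lemma is a concentration–compactness splitting, in the spirit of the lemma on non-tight sequences used in [HSWZ].

**Lemma 1.** *Let $\varepsilon>0$. After passing to a subsequence, there are $r>0$, a compact set $K\ni o$ and finite sets $A_n$ such that $K,A_1,A_2,\dots$ are at mutual distances at least $r$, and*
$$m_n(M\setminus(K\cup A_n))\le\varepsilon\quad\text{for all }n.$$

*Proof.* Let $z_1=o,z_2,\dots$ be a sequence containing all the supports. Put $U(j,t)=\bigcup_{i\le j}B(z_i,t)$, using open balls. By diagonalization, assume that $a(j,t)=\lim_nm_n(U(j,t))$ exists for all $j$ and all rational $t>0$. Set
$$a(t)=\sup_ja(j,t),\qquad a=\inf_ta(t).$$
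Fix a rational $r>0$ with $a(2r)<a+\varepsilon/2$. Choose $j_1\le j_2\le\cdots$ with
$$a(j_i,r/i)>a(r/i)-2^{-i-1}\varepsilon .$$
Put $V_i=U(j_i,r/i)$ and $W_p=V_1\cap\dots\cap V_p$. For $i<p$, both $V_i$ and $V_p$ lie in $U(j_p,r/i)$. Hence $\limsup_nm_n(V_p\setminus V_i)<2^{-i-1}\varepsilon$, and therefore
$$\liminf_nm_n(W_p)>a-\varepsilon/2 .$$

Choose $n_1<n_2<\cdots$ recursively. At step $p$, take $J_p\ge j_1$ such that $\{z_1,\dots,z_{J_p}\}$ contains the supports of $m_{n_1},\dots,m_{n_{p-1}}$. Then take $n_p$ with
$$m_{n_p}(W_p)>a-\varepsilon/2,\qquad m_{n_p}(U(J_p,2r))<a+\varepsilon/2 .$$
Define
$$T_p=W_p\cap\operatorname{supp}m_{n_p},\qquad A_{n_p}=\operatorname{supp}m_{n_p}\setminus U(J_p,2r),\qquad K=\overline{\{o\}\cup\textstyle\bigcup_pT_p}.$$

For each $i$, all but finitely many points of $\bigcup_pT_p$ lie in $V_i$. So $K$ is totally bounded, hence compact. The set $A_{n_p}$ is at distance at least $r$ from $K\subset\overline{V_1}$, and at least $2r$ from the earlier sets $A_{n_q}$. Finally, $T_p\subset U(J_p,2r)$, so the $m_{n_p}$-mass outside $K\cup A_{n_p}$ is at most $m_{n_p}(U(J_p,2r))-m_{n_p}(T_p)<\varepsilon$. ∎

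**Lemma 2.** *Let $s,\varepsilon>0$ and $D>\kappa s$. Let $X_n,Y_n$ be finite sets with $d(x,y)\ge D$ for all $x\in X_n$, $y\in Y_n$. After passing to a subsequence, there are $Z_n\subset Y_n$ with $m_n(Z_n)\le\varepsilon$ such that*
$$d(x,y)>s\qquad\text{whenever }k<l,\ x\in X_k,\ y\in Y_l\setminus Z_l .$$

*Proof.* Let $X=\bigcup_nX_n$, and consider the compact metrizable space $\Omega=\{0,1\}^X$. Define $\Phi:M\to\Omega$ by letting $\Phi(y)(x)=1$ exactly when $d(x,y)\le s$. Let $\sigma_n$ be the image of $m_n|_{Y_n}$ under $\Phi$. Pass to a subsequence along which $\sigma_n\to\sigma$ weak\*. Then $\sigma_n(O)\to\sigma(O)$ for every clopen set $O$. Consider the clopen sets
$$C_k=\{\omega\in\Omega:\omega(x)=1\text{ for some }x\in X_k\}.$$

We claim that $\sigma(C_k)\to0$. Otherwise $\sigma(\limsup_kC_k)>0$. Then there is $\omega\in\operatorname{supp}\sigma$ for which $H=\{k:\omega\in C_k\}$ is infinite. For $k\in H$ choose $x_k\in X_k$ with $\omega(x_k)=1$.

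Suppose that $k_1<\dots<k_{p-1}$ in $H$ have been chosen, where $p\ge1$. The set
$$O=\{\omega':\omega'(x_{k_i})=1\text{ for all }i<p\}$$
is a clopen neighbourhood of $\omega$. Thus $\sigma(O)>0$, and $\sigma_l(O)>0$ for all large $l$. We can therefore choose a further index $k_p\in H$ and a point $y_{k_p}\in Y_{k_p}$ with $\Phi(y_{k_p})\in O$. The resulting sequences satisfy
$$d(x_{k_i},y_{k_p})\le s\quad(i<p),\qquad d(x_{k_p},y_{k_p})\ge D>\kappa s .$$
This contradicts the definition of $\kappa$ and proves the claim.

Now choose $n_1<n_2<\cdots$ recursively so that $\sigma(C_{n_p})<2^{-p}\varepsilon$ and $\sigma_{n_p}(C_{n_i})<2^{-i}\varepsilon$ for all $i<p$. The sets
$$Z_{n_p}=Y_{n_p}\cap\Phi^{-1}\Big(\bigcup_{i<p}C_{n_i}\Big)$$
have the required properties. ∎

**Proposition 3.** *Let $f_n:M\to\mathbb R$ be 1-Lipschitz with $f_n(o)=0$. Let $\lambda>\kappa$ and $\varepsilon>0$. After passing to a subsequence, there are $r>0$, a compact set $K\ni o$ and finite sets $G_n$ such that:*

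1. *the sets $K,G_1,G_2,\dots$ are at mutual distances at least $r$;*
2. *$m_n(M\setminus(K\cup G_n))\le\varepsilon$ for all $n$;*
3. *$(f_n)$ converges uniformly on $K$ to a function $f$;*
4. *the function equal to $f$ on $K$ and to $f_n$ on each $G_n$ is $\lambda$-Lipschitz.*

*Proof.* Take $r,K,A_n$ from Lemma 1, applied with $\varepsilon/3$. By Arzelà–Ascoli we may assume that $f_n\to f$ uniformly on $K$, and that $|f_n-f|\le(\lambda-1)r$ on $K$ for all $n$. Then
$$|f(z)-f_n(x)|\le\lambda d(z,x)\qquad(z\in K,\ x\in A_n).$$
Call $(x,y)\in A_k\times A_l$, with $k<l$, a *conflict* if $|f_k(x)-f_l(y)|>\lambda d(x,y)$. It suffices to remove all conflicts by passing to a subsequence and deleting from each $A_n$ a set of $m_n$-mass at most $2\varepsilon/3$.

*Step 1: confining conflicts to a bounded set.* Put $q=(\lambda+1)/(\lambda-1)$. A conflict satisfies $|x|+|y|>\lambda\big||x|-|y|\big|$. Hence
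$$|y|<q|x|\quad\text{and}\quad|x|<q|y| .$$
We may assume that $b(R)=\lim_nm_n\{|x|\le R\}$ exists for every $R\in\mathbb N$. Fix $R$ with $b(R)>\sup b-\varepsilon/3$. For each fixed $R'$, we then have $m_n\{R<|x|\le R'\}<\varepsilon/3$ for all large $n$.

We can thus choose recursively a subsequence and numbers $R_l$ such that
$$R_l\ge q|x|\ \text{ for all }x\in\bigcup_{k<l}A_k,\qquad m_l\{R<|y|\le R_l\}<\varepsilon/3 .$$
Delete $\{R<|y|\le R_l\}$ from $A_l$. A remaining conflict has $|y|<q|x|\le R_l$. Therefore $|y|\le R$ and $|x|\le qR$.

*Step 2: removing the remaining conflicts.* For each of them, the triple $(f_k(x),f_l(y),d(x,y))$ lies in the compact set
$$Q=\{(u,v,t):|u|,|v|\le qR,\ t\ge r,\ |u-v|\ge\lambda t\}.$$
If $Q$ is empty we are done. Otherwise, since $\lambda>\kappa$, each point of $Q$ has a neighbourhood $J\times J'\times(0,s)$, where $J,J'$ are open intervals with $\operatorname{dist}(J,J')>\kappa s$. Cover $Q$ by finitely many such boxes, say $p$ of them.

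For each box in turn, apply Lemma 2 with tolerance $\varepsilon/(3p)$ to
$$X_n=A_n\cap f_n^{-1}(J),\qquad Y_n=A_n\cap f_n^{-1}(J'),\qquad D=\operatorname{dist}(J,J').$$
The lemma applies because $f_n$ is 1-Lipschitz. Deleting $Z_n$ from $A_n$ removes all conflicts whose triple lies in that box. After $p$ steps no conflict remains. Let $G_n$ be what is left of $A_n$. ∎

## 3. Small scales

For $x\ne y$ write
$$\nabla g(x,y)=\frac{g(x)-g(y)}{d(x,y)}$$
for the de Leeuw transform of $g$. A Lipschitz function on a compact space is *flat* if $\nabla g(x,y)\to0$ uniformly as $d(x,y)\to0$.

In this section $P$ is a nonempty compact purely 1-unrectifiable space. Let $\mathcal L$ be the set of 1-Lipschitz functions on $P$. It is complete in the uniform metric. We use the following result.

> **[AGPP, Theorem 2.1].** For every $p\in P$ and $\eta>0$ there is a flat $g_p\in\mathcal L$ with $g_p(x)-g_p(p)\ge d(p,x)-\eta$ for all $x\in P$.

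It follows that the flat elements of $\mathcal L$ are dense in $\mathcal L$. Indeed, given $f\in\mathcal L$ and a finite $\eta$-net $E$, the function $\min_{p\in E}(f(p)+g_p-g_p(p))$ is flat and 1-Lipschitz, and lies between $f-\eta$ and $f+2\eta$.

The next lemma uses a convexity argument familiar from the theory of $M$-ideals.

**Lemma 4.** *For $f\in\mathcal L$ and $\tau>0$ there is a flat $g$ with $\|f-g\|_\infty\le\tau$ and $|f-g|_L\le1+\tau$.*

*Proof.* Choose flat $g_i\in\mathcal L$ with $\|f-g_i\|_\infty\le\tau/i$, and put $\chi_i(x,y)=\min(1,i\,d(x,y))$. The functions $\nabla g_i-\chi_i\nabla f$, extended by zero on the diagonal, are continuous on $P^2$. They are bounded by 2 and tend to zero pointwise, so they are weakly null in $C(P^2)$.

By Mazur's theorem, some convex combination of them has norm at most $\tau$. Let $g$ and $\chi$ be the corresponding combinations of the $g_i$ and the $\chi_i$. Then $g$ is flat, $\|f-g\|_\infty\le\tau$, and
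$$|\nabla(f-g)|\le(1-\chi)|\nabla f|+\tau\le1+\tau. \qquad ∎$$

**Lemma 5.** *Let $f_n\to f$ in $\mathcal L$ and $t_n\to0$. Let $\pi_n$ be finitely supported positive measures on $\{(x,y)\in P^2:0<d(x,y)\le t_n\}$, each of mass at most $C$. Then the set of $u\in\mathcal L$ satisfying*
$$\limsup_n\int\nabla(u-f_n)\,d\pi_n\ge0$$
*is dense in $\mathcal L$.*

*Proof.* The sets
$$O_j=\Big\{u\in\mathcal L:\int\nabla(u-f_n)\,d\pi_n>-1/j\text{ for some }n\ge j\Big\}$$
are open. By Baire's theorem, it suffices to show that every flat $v\in\mathcal L$ lies in the closure of every $O_j$.

Let $\theta>0$. Choose $s\in(0,1]$ such that $|\nabla v|\le\theta$ on $\{d\le s\}$. Take $g$ from Lemma 4 with $\tau=\theta s/4$, and put $h_n=f_n-g$. For large $n$,
$$\|h_n\|_\infty\le\theta s/2,\qquad|h_n|_L\le1+\theta .$$
To check the second bound, choose $s'>0$ with $|\nabla g|\le\theta$ on $\{d\le s'\}$. On that set $|\nabla h_n|\le1+\theta$. On $\{d>s'\}$, the functions $\nabla h_n$ converge uniformly to $\nabla(f-g)$, which is bounded by $1+\theta/4$.

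It follows that $|\nabla(v+h_n)|$ is at most $1+2\theta$ on $\{d\le s\}$, and at most $1+\theta$ on $\{d>s\}$. Hence, for large $n$,
$$u_n=\frac{v+h_n}{1+2\theta}\in\mathcal L,\qquad\|u_n-v\|_\infty\le\theta(2\|v\|_\infty+1).$$
We have $u_n-f_n=(v-g-2\theta f_n)/(1+2\theta)$, and $v-g$ is flat. Since $t_n\to0$,
$$\int\nabla(u_n-f_n)\,d\pi_n\ge-2\theta C-o(1).$$
If $2\theta C<1/j$, then $u_n\in O_j$ for large $n$. As $\theta$ can be arbitrarily small, $v\in\overline{O_j}$. ∎

## 4. One test function for infinitely many measures

**Proposition 6.** *Let $M$ be complete, with base point $o$. Let $\nu_n$ be finitely supported measures of mass zero with $\|\nu_n\|_{KR}\le C$, and suppose that $\Sigma=\Sigma(\nu_n)$ is purely 1-unrectifiable. Let $f_n$ be 1-Lipschitz with $f_n(o)=0$. For all $\lambda>\kappa(M,d)$ and $\varepsilon>0$ there is a $\lambda$-Lipschitz function $F$ with*
$$F(o)=0,\qquad\|F\|_\infty\le\sup_n\|f_n\|_\infty+\varepsilon,\qquad\limsup_n\langle\nu_n,F-f_n\rangle\ge-\varepsilon .$$
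*The middle condition is void if the supremum is infinite.*

*Proof.* By Kantorovich duality there is a coupling $\gamma_n$ of $\nu_n^+$ and $\nu_n^-$ with cost $\int d(x,y)\,d\gamma_n=\|\nu_n\|_{KR}$. Put $\pi_n=d(x,y)\,\gamma_n$. This is a finitely supported positive measure off the diagonal, of mass at most $C$, and
$$\langle\nu_n,g\rangle=\int\nabla g\,d\pi_n\qquad\text{for every function }g.$$
Let $m_n$ be the sum of the two marginals of $\pi_n$. Fix $\lambda'\in(\kappa(M,d),\lambda)$. Apply Proposition 3 with $\lambda'$ and tolerance $\varepsilon/(2\lambda+2)$. We obtain a subsequence and $r,K,G_n,f$. We may also assume that $\pi_n^K=\pi_n|_{K^2}$ converges weak\* to a measure $\pi$ on $K^2$.

*Step 1: very short pairs concentrate near $\Sigma$.* Put
$$P_0=(\Sigma\cap K)\cup\{o\},\qquad\rho(x,y)=d(x,y)+d(x,P_0).$$
Each $z\in K\setminus\Sigma$ has an open neighbourhood $U$ with $C_U=\sup_n|\nu_n|(U)<\infty$. The first marginal of $\gamma_n$ is $\nu_n^+$, so for all $s>0$,
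$$\pi_n\{(x,y):x\in U,\ d(x,y)<s\}\le sC_U .$$
This set is open, so the same bound holds for $\pi$. Letting $s\to0$ shows that $\pi\{(x,x):x\in U\cap K\}=0$. Countably many such sets $U$ cover $K\setminus\Sigma$. Consequently
$$\pi\{d=0\}=\pi\{\rho=0\}=:\beta .$$

Fix $t>0$ with $\pi\{d\le t\}<\beta+\varepsilon/8$. By weak\* convergence,
$$\limsup_n\pi_n^K\{d\le t\}<\beta+\varepsilon/8,\qquad\liminf_n\pi_n^K\{\rho<s\}\ge\beta\quad(s>0).$$
Choose $t_n\in(0,t]$ tending to zero so slowly that $\liminf_n\pi_n^K\{\rho<t_n\}\ge\beta$. Since $\{\rho<t_n\}\subset\{d\le t\}$, we get
$$\pi_n^K\{d\le t,\ \rho\ge t_n\}\le\varepsilon/8\qquad\text{for large }n. \tag{3}$$

Let $\pi_n'$ be the restriction of $\pi_n^K$ to $\{\rho<t_n\}$. Let $P\subset K$ consist of $P_0$ and the endpoints of all pairs in the supports of the $\pi_n'$. The $n$th measure contributes finitely many points, all within $t_n$ of $P_0$. Thus $P$ is compact. It is purely 1-unrectifiable because $P\setminus\Sigma$ is countable.

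*Step 2: construction of $F$.* Choose $\theta>0$ with
$$\theta\le(\lambda-\lambda')r,\qquad2\theta\le\varepsilon,\qquad\frac{2C\theta}{\min(r,t)}\le\frac\varepsilon4 .$$
Lemma 5 gives a 1-Lipschitz function $u$ on $P$ with $|u-f|\le\theta$ on $P$ and
$$\limsup_n\int\nabla(u-f_n)\,d\pi_n'\ge0. \tag{4}$$
Extend $u$ to a 1-Lipschitz function on $K$ by McShane's theorem. Then replace it by $\max(f-\theta,\min(u,f+\theta))$. This keeps $u$ 1-Lipschitz, leaves it unchanged on $P$, and gives $|u-f|\le\theta$ on $K$.

Set $F=u$ on $K$ and $F=f_n$ on each $G_n$. By parts 1 and 4 of Proposition 3, its Lipschitz constant is at most $\lambda'+\theta/r\le\lambda$. Extend $F$ to $M$ with the same constant. By truncating the extension, arrange that $\|F\|_\infty\le\sup_n\|f_n\|_\infty+\theta$.

*Step 3: the estimate.* Split $\int\nabla(F-f_n)\,d\pi_n$ into five parts.

- Pairs with an endpoint outside $K\cup G_n$ have mass at most $\varepsilon/(2\lambda+2)$. They contribute at least $-\varepsilon/2$.
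- Pairs in $G_n^2$ contribute zero.
- Consider pairs with one endpoint in $K$ and one in $G_n$, together with pairs in $K^2$ having $d>t$. Their length is at least $\min(r,t)$, and $|F-f_n|\le\theta+\sup_K|f-f_n|$ at both endpoints. They contribute at least $-\varepsilon/4-o(1)$.
- Pairs in $K^2$ with $d\le t$ and $\rho\ge t_n$ contribute at least $-\varepsilon/4$ for large $n$, by (3) and $|\nabla(u-f_n)|\le2$.
- The remaining pairs contribute the integral in (4).

Adding these gives $\limsup_n\langle\nu_n,F-f_n\rangle\ge-\varepsilon$. Finally, subtract the constant $F(o)$, whose absolute value is at most $\theta$. This changes none of the pairings. ∎

## 5. Proofs of the theorems

### Proof of (1)

Let $w=\sup_{N(f)\le1}\limsup_n|\langle\mu_n,f\rangle|$. We may assume that $w<\infty$. Then $\sup_n\|\mu_n\|_N<\infty$ by the uniform boundedness principle. Passing to a subsequence enlarges neither $w$ nor the blow-up set. So we may assume that $\|\mu_n\|_N\to L$, where $L$ is the left side of (1).

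**Reduction to finite supports.** Fix $o\in S$. Choose compact sets $K_n$ with $|\mu_n|(S\setminus K_n)\le1/(2n)$. In the KR case, require also that $\int_{S\setminus K_n}d(x,o)\,d|\mu_n|\le1/n$. Choose a Borel map $T_n:S\to S$ with finite range, equal to $o$ outside $K_n$, such that
$$d(T_nx,x)\le\frac1{n(1+\|\mu_n\|_{TV})}\qquad(x\in K_n).$$
The image $\mu_n'$ of $\mu_n$ under $T_n$ has the same total mass as $\mu_n$. Moreover,
$$\|\mu_n-\mu_n'\|_N\le2/n,\qquad|\mu_n'|(B(z,r))\le|\mu_n|(B(z,r+1/n))+1 .$$
Thus $\Sigma(\mu_n')\subset\Sigma(\mu_n)$, and $L$ and $w$ are unchanged. From now on the $\mu_n$ are finitely supported. Choose $f_n$ with $N(f_n)\le1$ and $\langle\mu_n,f_n\rangle\to L$.

**The KR norm.** We may take $f_n(o)=0$. Proposition 6 gives $\lambda w\ge L-\varepsilon$ for all $\lambda>\kappa(S,d)$ and $\varepsilon>0$. This is (1).

**The FM and BL norms.** For $t>0$ write $\kappa_t=\kappa(S,\min(d,t))$.

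*Claim.* Suppose that $a,b>0$ and that $\|f_n\|_\infty\le a$ and $|f_n|_L\le b$ for all $n$. Put $t=2a/b$. Then for every $\varepsilon>0$ there is $g$ with
$$\|g\|_\infty\le a+\varepsilon,\qquad|g|_L\le b\kappa_t+\varepsilon,\qquad\limsup_n\langle\mu_n,g\rangle\ge L-\varepsilon. \tag{5}$$

To prove this, equip $S$ with the metric $\min(d,t)$ and add a base point $*$ at distance $t/2$ from every point. Call the resulting complete metric space $M$.

Its ladder constant is $\kappa_t$. Indeed, if $x_k=x_l=*$ or $y_k=y_l=*$ for some $k<l$, then $(x_k,y_l)$ equals $(x_l,y_l)$ or $(x_k,y_k)$. The ladder inequality then holds with constant 1. Otherwise both sequences eventually lie in $S$, and we can apply the definition of $\kappa_t$ to their tails.

The measures $\nu_n=\mu_n-\mu_n(S)\delta_*$ are bounded in the KR norm of $M$. This is because a 1-Lipschitz function on $M$ vanishing at $*$ is bounded by $t/2$ and is 1-Lipschitz on $(S,d)$. Their blow-up set lies in $\Sigma(\mu_n)\cup\{*\}$. It is purely 1-unrectifiable in $M$, since the two metrics on $S$ agree locally. Finally, the functions $f_n/b$, extended by zero at $*$, are 1-Lipschitz on $M$.

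Apply Proposition 6 with $\lambda$ sufficiently close to $\kappa_t$ and a sufficiently small tolerance. Then $g=bF|_S$ satisfies (5). This proves the claim.

For FM, take $a=b=1$. Then (5) gives $L\le\kappa_2w$, which is (1).

For BL, put $h(r)=2r/(2+r)$ and $\kappa_{BL}=\kappa(S,h\circ d)$. We first show that
$$\frac{t+2\kappa_t}{t+2}\le\kappa_{BL}\qquad(t>0). \tag{6}$$
This is clear if $\kappa_t=1$. Otherwise $\kappa_t$ is the supremum of those quotients $q=\min(D,t)/\min(s,t)$ that exceed 1. Here $D=\inf_kd(x_k,y_k)$ and $s=\sup_{k<l}d(x_k,y_l)>0$, for sequences in $S$. Given such a quotient, put $D'=\min(D,t)$. Then $s<t$ and $q=D'/s$. Since $q>1$ and $D'\le t$,
$$\frac{t+2q}{t+2}\le\frac{D'+2q}{D'+2}=\frac{h(D')}{h(s)}\le\frac{h(D)}{h(s)}\le\kappa_{BL}.$$
This proves (6).

Now let $\eta>0$. Along a subsequence, both $\|f_n\|_\infty$ and $|f_n|_L$ converge. After discarding finitely many terms, the claim therefore applies with some $a,b>0$ satisfying $a+b\le1+\eta$. By (5) and (6),
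$$L\le(a+b\kappa_t)w=(a+b)\frac{t+2\kappa_t}{t+2}\,w\le(1+\eta)\kappa_{BL}\,w .$$
Letting $\eta\to0$ proves (1). ∎

### Proof of (2)

Choose $k_n,l_n\to\infty$ such that $\|\mu_{k_n}-\mu_{l_n}\|_N$ tends to the left side of (2). The blow-up set of these differences lies in $\Sigma(\mu_n)$. Apply (1) to them. ∎

### Proof of sharpness

(a) Take sequences in $S$ with $s=\sup_{k<l}d_N(x_k,y_l)<\infty$. Put $D=\inf_kd_N(x_k,y_k)$ and $\nu_k=\delta_{x_k}-\delta_{y_k}$. Then $\|\nu_k\|_N\ge D$.

If $N(f)\le1$, then $|f(x_k)-f(y_l)|\le s$ for $k<l$. So the sequences $(f(x_k))$ and $(f(y_k))$ are bounded. Whenever both converge along a common subsequence, their limits differ by at most $s$. Hence $\limsup_k|\langle\nu_k,f\rangle|\le s$.

If (1) holds for $(\nu_k)$ with a constant $c$, it follows that $D\le cs$. Likewise, if (2) holds with $c$ for $\nu_1,-\nu_1,\nu_2,-\nu_2,\dots$, then $2D\le2cs$. Constant sequences with $x_k\ne y_k$ force $c\ge1$. So any constant valid for all such sequences satisfies $c\ge\kappa(S,d_N)$.

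(b) The given set contains a compact set $\Gamma$ that is not purely 1-unrectifiable. By result 2 of the introduction, $\mathcal F(\Gamma)$ contains a normalized weakly null sequence. Approximate its terms, with errors tending to zero, by nonzero finitely supported measures of mass zero on $\Gamma$. By McShane extension and truncation, the three norms are equivalent on measures of mass zero supported in the bounded set $\Gamma$. These measures have the required properties. ∎

### Proof of Theorem B

Suppose that $S$ is purely 1-unrectifiable. Then so is every blow-up set. Any sequence in $\mathcal F(S)$ can be approximated, with errors tending to zero, by finitely supported measures of mass zero. By (2), $\mathcal F(S)$ is $\kappa(S,d)$-Schur.

Conversely, suppose that $\mathcal F(S)$ is $c$-Schur. It then has the Schur property, so $S$ is purely 1-unrectifiable by result 2. The sequences in the proof of (a) are bounded in $\mathcal F(S)$, so that proof gives $c\ge\kappa(S,d)$. ∎

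## 6. Values of the constant

**Proposition 7.**

1. *Proper spaces and 0-hyperbolic spaces have $\kappa=1$.*
2. *$\kappa(M,d^\alpha)=\kappa(M,d)^\alpha$ for $0<\alpha\le1$.*
3. *$\kappa(\ell_p)=2^{1-1/p}$ for $1\le p<\infty$.*
4. *$\kappa(L_p[0,1])=2^{1/p}$ for $1\le p\le2$.*
5. *$\kappa(c_0)=3$.*
6. *For a Banach space $S$, the three constants $\kappa(S,d_N)$ coincide.*

*Proof.* Write $D=\inf_kd(x_k,y_k)$ and $s=\sup_{k<l}d(x_k,y_l)$. We may assume $s<\infty$, so both sequences are bounded. For upper bounds we may pass to a common subsequence.

(1) In a proper space, assume $x_k\to x$ and $y_k\to y$. Then $D\le d(x,y)\le s$.

In a 0-hyperbolic space, fix a base point and assume $|x_k|\to a$ and $|y_k|\to b$. The Gromov product $(x|y)=\frac12(|x|+|y|-d(x,y))$ satisfies $(x|z)\ge\min\{(x|y),(y|z)\}$. Hence
$$(x_k|y_k)\ge\min\{(x_k|y_{k+1}),(y_{k+1}|x_{k-1}),(x_{k-1}|y_k)\}\ge\tfrac12(a+b-s)-o(1).$$
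This gives $D\le s$.

(2) This is immediate from the definition.

(3) Assume that $x_k\to x$ and $y_k\to y$ coordinatewise, and that $\|x_k-x\|\to a$ and $\|y_k-y\|\to b$. For fixed $z\in\ell_p$ and a bounded coordinatewise null sequence $(v_k)$, we have $\|z+v_k\|^p=\|z\|^p+\|v_k\|^p+o(1)$. Therefore
$$s^p\ge\lim_k\lim_l\|x_k-y_l\|^p=\|x-y\|^p+a^p+b^p,$$
and
$$D^p\le\|x-y\|^p+(a+b)^p\le2^{p-1}s^p .$$
Equality holds for $x_k=e_k$ and $y_k=-e_k$.

(4) By Schoenberg's theorem [Sc], $L_p$ with the metric $\|x-y\|^{p/2}$ embeds isometrically in $\ell_2$. Parts 2 and 3 give $\kappa(L_p)^{p/2}\le\sqrt2$. Equality is attained by $x_k=r_k$ and $y_k=-r_k$, where the $r_k$ are the Rademacher functions.

(5) Take $x_k=2e_k$ and $y_k=e_1+\dots+e_{k-1}-e_k$. Then $D=3$ and $s=1$.

(6) In each case $d_N=\varphi\circ d$, where $\varphi$ is continuous, nondecreasing and concave, with $\varphi(0)=0$ and $\varphi'(0)=1$. Concavity gives $\kappa(S,d_N)\le\kappa(S,d)$. Multiplying a pair of sequences by scalars tending to zero gives the reverse inequality. ∎

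Snowflakes are purely 1-unrectifiable, by result 2 of the introduction. Theorem B therefore gives the following precise answer to [CK, Question 1.3(ii)].

**Corollary 8.** *For every complete metric space $(S,d)$ and $0<\alpha<1$, the best Schur constant of $\mathcal F(S,d^\alpha)$ is $\kappa(S,d)^\alpha\le3^\alpha$. For $S=\ell_1,\ell_2,c_0$ it equals $1$, $2^{\alpha/2}$ and $3^\alpha$, respectively.*

Theorem A also applies to arbitrary differences of probability measures, with no tightness assumption.

**Corollary 9.** *Let $P_n,Q_n$ be probability measures with finite first moments on a complete separable metric space $(S,d)$. Their Wasserstein distances satisfy*
$$\limsup_nW_1(P_n,Q_n)\le\kappa(S,d)\sup_{|f|_L\le1}\limsup_n\Big|\int f\,dP_n-\int f\,dQ_n\Big| .$$
*The constant is optimal for every $S$. It equals $1$ on $\mathbb R^m$ and $\ell_1$, $\sqrt2$ on $\ell_2$, $2$ on $L_1[0,1]$, and $3$ on $c_0$.*

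## References

Theorem and question numbers refer to the arXiv versions.

[AGPP] R. J. Aliaga, C. Gartland, C. Petitjean, A. Procházka, *Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions*, Trans. Amer. Math. Soc. 375 (2022); arXiv:2103.09370.

[CK] M. Cúth, O. F. K. Kalenda, *Lipschitz-free spaces over uniformly discrete metric spaces are 3-Schur*, arXiv:2604.01875 (2026).

[DR] Y. Davydov, V. Rotar, *On asymptotic proximity of distributions*, J. Theoret. Probab. 22 (2009); arXiv:0705.2677.

[HSWZ] S. C. Hille, T. Szarek, D. T. H. Worm, M. A. Ziemlańska, *On a Schur-like property for spaces of measures and its consequences*, arXiv:1703.00677 (2017).

[Ka] O. F. K. Kalenda, *Quantitative Schur property and measures of weak non-compactness*, arXiv:2505.12893 (2025).

[Kt] N. J. Kalton, *Spaces of Lipschitz and Hölder functions and their applications*, Collect. Math. 55 (2004), 171–217.

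[Pa] J. Pachl, *Measures as functionals on uniformly continuous functions*, Pacific J. Math. 82 (1979), 515–521.

[Pe] C. Petitjean, *Lipschitz-free spaces and Schur properties*, J. Math. Anal. Appl. 453 (2017); arXiv:1603.01391.

[Sc] I. J. Schoenberg, *Metric spaces and positive definite functions*, Trans. Amer. Math. Soc. 44 (1938), 522–536.
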